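\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}

\title{Simple nested coalescents: a proof by finite sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple nested exchangeable coalescent (SNEC) is a Markov model for a gene tree inside a species tree, in which each tree has at most one merger at a time. Blancas, Duchamps, Lambert and Siri-J\'egousse proved that the laws of these processes are in bijection with quadruplets made of two Kingman coefficients and two coagulation measures. We give a shorter and more elementary proof of the full statement. It works with the jump rates of finite systems, and uses neither de Finetti's theorem nor the classification of $\Lambda$-coalescents. The species measure is obtained as a vague limit from the jumps of $n$ species carrying $n$ genes each. The other three parameters record the mass lost in this limit, and one inequality shows that no further parameter is needed.
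\end{abstract}

\section{Introduction}

The genealogy of genes sampled from several species is constrained by the genealogy of the species. Going back in time, two gene lineages cannot meet before the species that carry them have met, so one tree is drawn inside the other \cite{Mad}. The usual model, the multispecies coalescent \cite{DR}, runs Kingman's coalescent \cite{Kin} within the branches of a species tree.

Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS} introduced a class of models in which many species may merge at once, and many of their genes may merge at the same instant. These \emph{simple nested exchangeable coalescents} are the two-level version of the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}. The main theorem of \cite{BDLS} classifies them by four parameters. Related classifications are known for nested fragmentations \cite{Duc} and for multitype coalescents \cite{JKR,GKNP}.

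The proof in \cite{BDLS}, the only one we know of, extends the jump rates to a $\sigma$-finite measure on infinite arrays. It establishes a two-level de Finetti theorem and applies it to an increasing sequence of finite pieces of this measure. What remains of the measure is treated by a case analysis, whose last case rests on the classification of one-level coalescents.

Our goal is to prove the same theorem without any of these steps. We look at the jumps of a system of $n$ species with $n$ genes each, and describe a jump by the fraction $p$ of species involved and the empirical law $\mu$ of the fractions of genes involved within them. The total rate at which given species and given genes merge is an integral, over these jumps, of a probability of sampling without replacement. Away from $p=0$, one may sample with replacement instead, and the species measure appears as $n\to\infty$. The part near $p=0$ is controlled by a single inequality, Lemma~\ref{lem:sampling}\,(ii).

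The ingredients have classical antecedents. Finite sampling followed by compactness is a known route to the theorems of Hausdorff and de Finetti; see Feller \cite[Chapter VII]{Fel}, Diaconis and Freedman \cite{DF}, and Kirsch \cite{Kir}. Coagulation measures are obtained as limits from factorial moments in finite populations by Sagitov \cite{Sag} and by M\"ohle and Sagitov \cite{MS}. The Kingman coefficients arise below much as the Gaussian coefficient does in the usual proof of the L\'evy--Khintchine formula. The reduction to finite chains and the Poissonian construction follow \cite{BDLS} and \cite[Chapter 4]{Ber}, and we prove them in full. The new argument is that of Section~\ref{sec:proof}.

\paragraph{Organization of the article.}
Section~\ref{sec:statement} describes the four parameters and fixes notation. Section~\ref{sec:snec} defines the processes and states the theorem. Section~\ref{sec:proof} shows that every process has a unique quadruplet of parameters, and Section~\ref{sec:poisson} builds a process from every quadruplet.

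\section{Statement of results and notation}\label{sec:statement}

\subsection{Statement of results and examples}

Consider arrays $Z=(X_i,Y_{ij})_{i,j\ge1}$ of zeros and ones with $Y_{ij}\le X_i$. We say that $Z$ \emph{marks} the $i$-th species if $X_i=1$, and marks the $j$-th gene of that species if $Y_{ij}=1$. Such an array acts by merging all marked species into one, and all marked genes into one. Put $E=(0,1]\times\mathcal M_1([0,1])$, where $\mathcal M_1([0,1])$ is the set of probability measures on $[0,1]$. We need four kinds of measures on arrays.
\begin{itemize}
\item $\mathtt K^s$ gives mass one to each array that marks exactly two species and no gene.
\item $\mathtt K^g$ gives mass one to each array that marks exactly one species and two of its genes.
\item For $x\in(0,1]$, $P^g_x=\sum_{i\ge1}P^g_{i,x}$. Under $P^g_{i,x}$, species $i$ is the only marked species, and its genes are marked independently with probability $x$.
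\item For $(p,\mu)\in E$, under $P^s_{p,\mu}$ the species are marked independently with probability $p$. Each marked species then draws its own independent number $x$ from $\mu$, and marks its genes independently with probability $x$.
\end{itemize}
A quadruplet $(a_s,a_g,\nu_s,\nu_g)$ is \emph{admissible} if $a_s,a_g\in[0,\infty)$ and $\nu_s,\nu_g$ are measures on $E$ and $(0,1]$ respectively, with
\begin{equation}\label{eq:adm}
\int_E p^2\,d\nu_s<\infty,\qquad
\int_E p\Big(\int x^2\mu(dx)\Big)d\nu_s<\infty,\qquad
\int_{(0,1]}x^2\,\nu_g(dx)<\infty .
\end{equation}
To it we attach the measure
\begin{equation}\label{eq:nu}
\nu=a_s\mathtt K^s+a_g\mathtt K^g+\int_{(0,1]}P^g_x\,\nu_g(dx)+\int_E P^s_{p,\mu}\,\nu_s(dp,d\mu).
\end{equation}
Theorem~\ref{thm:main} says that every SNEC is driven by a Poisson process of arrays with intensity $dt\otimes\nu$, for exactly one admissible quadruplet. For example, $\nu_s=\nu_g=0$ gives the nested Kingman coalescent. If $\nu_s$ is carried by $\{\mu=\delta_0\}$, then species and genes never merge at the same time.

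\subsection{Notation}

Write $[n]=\{1,\dots,n\}$ and $[\infty]=\N$. Let $\cN_n$ be the set of pairs $\pi=(\pi^s,\pi^g)$ of partitions of $[n]$ such that $\pi^g$ is finer than $\pi^s$. The blocks of $\pi^s$ are the \emph{species} and those of $\pi^g$ are the \emph{genes}. Species are numbered in the order of their least elements, and so are the genes within each species.

For an injection $\sigma:[m]\to[n]$, define $\sigma(\pi)\in\cN_m$ by placing $i$ and $j$ in the same species (resp.\ gene) when $\sigma(i)$ and $\sigma(j)$ are in the same species (resp.\ gene) of $\pi$. When $\sigma$ is the inclusion, this is the restriction $\pi_{|m}$. The space $\cN_\infty$ carries the topology generated by the restrictions.

A \emph{simple coalescence} is a passage from $\rho\in\cN_n$ to a different $\pi\in\cN_n$ in which at most one group of species is merged into one species, and at most one group of genes is merged into one gene. We write $C(\rho,Z)\in\cN_n$ for the result of the action of an array $Z$ on $\rho$. Entries of $Z$ that correspond to no species or gene of $\rho$ are ignored.

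With the weak topology on $\mathcal M_1([0,1])$, the space $E$ is locally compact and is exhausted by the compact metrizable sets $\{p\ge\eps\}$. We use two standard facts about such spaces.
\begin{itemize}
\item A sequence of measures that is bounded on each compact set has a subsequence that converges vaguely, that is, against all continuous functions with compact support.
\item (Stone--Weierstrass.) A subalgebra of the space $C_0$ of continuous functions vanishing at infinity is dense if it separates points and its elements have no common zero. In particular, a finite measure on $[0,1]$ is determined by its moments.
\end{itemize}

\section{Simple nested exchangeable coalescents}\label{sec:snec}

The following is the definition of \cite{BDLS}.

\begin{definition}\label{def:snec}
A \emph{SNEC} is a time-homogeneous c\`adl\`ag Markov process $\cR$ on $\cN_\infty$, with law $\P_\rho$ when started from $\rho$, such that:
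\begin{enumerate}[(i)]
\item almost surely, every jump is a simple coalescence;
\item for all $\rho\in\cN_\infty$, $t\ge0$ and injections $\sigma:\N\to\N$, the law of $\sigma(\cR(t))$ under $\P_\rho$ is the law of $\cR(t)$ under $\P_{\sigma(\rho)}$.
\end{enumerate}
By the law of the SNEC we mean the family $(\P_\rho)$.
\end{definition}

\begin{lemma}\label{lem:proj}
For each finite $n$, the restriction $\cR_{|n}$ of a SNEC is a continuous-time Markov chain. Its jump rates $q(\rho,\pi)$ vanish except on simple coalescences. For every injection $\sigma:[m]\to[n]$, every $\rho\in\cN_n$ and every $\pi\in\cN_m$ other than $\sigma(\rho)$,
\begin{equation}\label{eq:cons}
q(\sigma(\rho),\pi)=\sum_{\pi'\in\cN_n:\ \sigma(\pi')=\pi}q(\rho,\pi').
\end{equation}
These rates determine the law of $\cR$.
\end{lemma}

\begin{proof}
Let $\rho,\rho'\in\cN_\infty$ agree on $[n]$. Glue two copies of $\N$ along $[n]$, and put $\rho$ on one and $\rho'$ on the other. At each of the two levels, unite the blocks that have the same nonempty trace on $[n]$. After relabelling the points outside $[n]$, we get $\omega\in\cN_\infty$ and injections $\sigma,\sigma'$ fixing $[n]$ pointwise, with $\sigma(\omega)=\rho$ and $\sigma'(\omega)=\rho'$. By (ii), $\cR(t)_{|n}$ has the same law under $\P_\rho$, $\P_\omega$ and $\P_{\rho'}$. Hence $\cR_{|n}$ is Markov.

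This chain has a finite state space and right-continuous paths, so it has finite rates, which determine its law. Its jumps are restrictions of jumps of $\cR$, and are therefore simple coalescences. To get \eqref{eq:cons}, extend $\sigma$ to an injection of $\N$, apply (ii), and differentiate at $t=0$. Finally, the laws of the restrictions determine that of $\cR$.
\end{proof}

Definition~\ref{def:snec} seems to allow two species to merge while genes merge inside a third one. A counting argument, of a kind also used in \cite{BDLS}, rules this out.

\begin{lemma}\label{lem:stray}
If a jump of positive rate merges both species and genes, then the merging genes belong to merging species.
\end{lemma}

\begin{proof}
Take three distinct species $u,v,w$ of a finite state, and two genes of $w$. Let $r$ be the total rate of the jumps that merge $u$ with $v$, merge the two genes, and keep $w$ apart from $u$. Applying \eqref{eq:cons} to four integers, one from each of $u$, $v$ and the two genes, shows that $r$ depends neither on the state nor on these choices. The same holds for the total rate $\alpha<\infty$ at which two given species merge.

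In a state with $N$ species of two genes each, fix $u,v$ and let $w$ vary. A simple coalescence is counted for at most one $w$, since it creates at most one new gene. Thus $(N-2)r\le\alpha$ for all $N$, and $r=0$. Now if a merging gene lies in a species $w$ that does not merge, then by nestedness all merging genes lie in $w$. So any jump contradicting the lemma is of the kind just counted.
\end{proof}

We can therefore describe the jumps from a finite state $\rho$ as follows. A \emph{merger} of $\rho$ is a pair $(S,G)$, where $S$ is a set of species, $G$ is a set of genes belonging to these species, and either $|G|\ge2$, or $G=\emptyset$ and $|S|\ge2$. Its result is obtained by uniting the species of $S$ and uniting the genes of $G$. Every jump of positive rate is the result of exactly one merger, and we denote its rate by $q(\rho;S,G)$.

Let $b$ be the number of species of $\rho$ and $k=|S|$. Let $g_i$ be the number of genes of species $i$, and $\ell_i$ the number of those that are in $G$. When $k=1$, write $S=\{I\}$. In \cite{BDLS} the rate is denoted by $q_{b,k}(\mathbf g,\mathbf s,\mathbf c)$, where $\mathbf s$ and $\mathbf c$ are the indicators of $S$ and $G$. Put
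\[
B_\mu(g,\ell)=\int x^\ell(1-x)^{g-\ell}\mu(dx),\qquad
\mathcal U_\mu=\sum_{i\in S}g_iB_\mu(g_i,1)\prod_{j\in S\setminus\{i\}}B_\mu(g_j,0),
\]
with the convention $0^0=1$.

\begin{theorem}[{\cite[Theorem 5]{BDLS}}]\label{thm:main}
For every SNEC there is a unique admissible quadruplet $(a_s,a_g,\nu_s,\nu_g)$ such that, for every merger $(S,G)$ of every finite state $\rho$,
\begin{equation}\label{eq:rates}
\begin{aligned}
q(\rho;S,G)={}&\int_E p^k(1-p)^{b-k}\Big(\prod_{i\in S}B_\mu(g_i,\ell_i)+\ind{G=\emptyset}\,\mathcal U_\mu\Big)\nu_s(dp,d\mu)
+a_s\ind{k=2,\,G=\emptyset}\\
&+\ind{k=1}\Big(a_g\ind{\ell_I=2}+\int_{(0,1]}x^{\ell_I}(1-x)^{g_I-\ell_I}\nu_g(dx)\Big).
\end{aligned}
\end{equation}
This defines a bijection between laws of SNECs and admissible quadruplets.
\end{theorem}

\begin{remark}\label{rem:nu}
Let $\pi$ be the result of $(S,G)$. Then $C(\rho,Z)=\pi$ exactly when the marked species of $\rho$ are those of $S$, and either the marked genes are those of $G$, or $G=\emptyset$ and a single gene is marked. The last possibility accounts for $\mathcal U_\mu$. Evaluating the four terms of \eqref{eq:nu} on this event shows that the right-hand side of \eqref{eq:rates} equals $\nu(C(\rho,Z)=\pi)$.
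\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a SNEC. We first replace its rates by sums of rates, for which the formula is simpler. The \emph{cumulated rate} of a merger $(S,G)$ of $\rho$ is
\[
\sum_{S'\supseteq S,\ G'\supseteq G}q(\rho;S',G'),
\]
where the sum runs over mergers of $\rho$. It is the total rate of the jumps that bring all of $S$ into one species and all of $G$ into one gene.

The \emph{shape} of $(S,G)$ is the list $\bl=(\ell_1,\dots,\ell_k)$ of the numbers of genes of $G$ in the species of $S$, taken in any order. With $|\bl|=\ell_1+\dots+\ell_k$, the shapes are the lists of nonnegative integers such that either $|\bl|\ge2$, or $|\bl|=0$ and $k\ge2$. Two shapes play a special role: $(0,0)$, a pair of species, and $(2)$, a pair of genes in one species. Define a continuous function on $E$ by
\[
F_{\bl}(p,\mu)=\prod_{r=1}^k\Big(p\int x^{\ell_r}\mu(dx)\Big).
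\]

\begin{lemma}\label{lem:cumul}
The cumulated rate of a merger depends only on its shape; call it $\lambda(\bl)$. An admissible quadruplet satisfies \eqref{eq:rates} for all mergers if and only if, for all shapes,
\begin{equation}\label{eq:mom}
\lambda(\bl)=\int_E F_{\bl}\,d\nu_s+a_s\ind{\bl=(0,0)}+\ind{k=1}\int_{[0,1]}x^{\ell_1-2}\,\Gamma(dx),
\end{equation}
where $\Gamma(dx)=a_g\delta_0(dx)+x^2\nu_g(dx)$.
\end{lemma}

\begin{proof}
Choose one integer in each gene of $G$, and one in each species of $S$ that contains no gene of $G$. Listing them species by species gives an injection $\sigma$ such that $\sigma(\rho)$ depends only on $\bl$. A jump to $\pi$ counts in the cumulated rate exactly when $\pi$ puts all the chosen integers in one species, and those chosen from $G$ in one gene. This is a condition on $\sigma(\pi)$ that depends only on $\bl$, so \eqref{eq:cons} gives the first claim.

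By Remark~\ref{rem:nu}, the sum of the right-hand sides of \eqref{eq:rates} over the mergers containing $(S,G)$ is the $\nu$-measure of the event that all of $S$ and all of $G$ are marked. By \eqref{eq:nu}, this is the right-hand side of \eqref{eq:mom}, and it is finite by \eqref{eq:adm}. So \eqref{eq:rates} implies \eqref{eq:mom}. The converse holds because a function on the finite set of mergers of $\rho$ is recovered from its cumulated sums by downward induction on $|S|+|G|$.
\end{proof}

Now take a state $\rho$ with $n$ species of $n$ genes each. Let $Q_n$ be the finite measure on its mergers that gives mass $q(\rho;S,G)$ to $(S,G)$. For such a merger, let $x_i$ be the fraction of the genes of species $i$ that are in $G$, and put
\[
s=|S|,\qquad p=\frac sn,\qquad \mu=\frac1s\sum_{i\in S}\delta_{x_i}.
\]
Given a shape $\bl$ and $n\ge k+|\bl|$, draw $k$ species uniformly without replacement, and then draw $\ell_r$ genes uniformly without replacement from the $r$-th of them. Let $H_{\bl}=H_{\bl}(S,G)$ be the probability that all the species drawn are in $S$ and all the genes drawn are in $G$. Every outcome of the draw is a merger of shape $\bl$, so it has cumulated rate $\lambda(\bl)$. Averaging over the outcomes gives the exact identity
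\begin{equation}\label{eq:exact}
\lambda(\bl)=\int H_{\bl}\,dQ_n .
\end{equation}

The probability that $\ell$ genes drawn from species $i$ are all in $G$ is $h_\ell(x_i)$, where
\[
h_\ell(x)=\prod_{j=0}^{\ell-1}\frac{(nx-j)_+}{n-j}.
\]
In particular,
\[
H_{(0,0)}=\frac{s(s-1)}{n(n-1)},\qquad H_{(\ell)}=\frac1n\sum_{i\in S}h_\ell(x_i).
\]
For $x\in[0,1]$, the factor of index $j$ in $h_\ell(x)$ lies between $(x-j/n)_+$ and $x$. Therefore
\begin{equation}\label{eq:h}
h_\ell(x)\le x^\ell,\qquad x^2\le h_2(x)+\frac1n,\qquad
\big|h_\ell(x)-x^{\ell-2}h_2(x)\big|\le\frac{\ell^2}{n}\,h_2(x)\quad(\ell\ge2).
\end{equation}

\begin{lemma}\label{lem:sampling}
For every shape $\bl$ and every merger $(S,G)$ as above:
\begin{enumerate}[(i)]
\item $|H_{\bl}-F_{\bl}(p,\mu)|\le(k^2+|\bl|^2)/n$;
\item if $k\ge2$ and $\bl\ne(0,0)$, then $H_{\bl}\le2p\,\big(H_{(0,0)}+H_{(2)}\big)$.
\end{enumerate}
\end{lemma}

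\begin{proof}
(i) If all draws are made with replacement, the probability of success is $F_{\bl}(p,\mu)$. Conditioning on the absence of repetitions turns it into $H_{\bl}$, and a repetition has probability at most $(k^2+|\bl|^2)/n$.

(ii) If $k\ge3$, the first three species drawn must be in $S$, so $H_{\bl}\le\frac{s-2}{n-2}H_{(0,0)}\le pH_{(0,0)}$. If $k=2$, then $\ell_1+\ell_2\ge2$, so that $x_i^{\ell_1}x_j^{\ell_2}\le x_i^2+x_j^2$. By \eqref{eq:h},
\[
H_{\bl}\le\frac1{n(n-1)}\sum_{\substack{i,j\in S\\ i\ne j}}(x_i^2+x_j^2)
=\frac{2(s-1)}{n(n-1)}\sum_{i\in S}x_i^2
\le2\,\frac{s-1}{n-1}\,H_{(2)}+\frac2n\,H_{(0,0)} .
\]
Both $\frac{s-1}{n-1}$ and $\frac1n$ are at most $p$.
\end{proof}

\begin{proposition}\label{prop:main}
Exactly one admissible quadruplet satisfies \eqref{eq:mom} for all shapes.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $\nu_n$ be the image of $Q_n$ under $(S,G)\mapsto(p,\mu)$. When $s\ge2$ we have $H_{(0,0)}\ge p^2/2$, so \eqref{eq:exact} gives
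\begin{equation}\label{eq:bound}
\nu_n(p\ge\eps)\le2\lambda(0,0)/\eps^2\qquad\text{for }n>1/\eps .
\end{equation}
Hence $\nu_n$ converges vaguely to a measure $\nu_s$ on $E$ along a subsequence, to which we restrict $n$ from now on.

Let $\varphi_\eps(p)$ be $0$ for $p\le\eps$, $1$ for $p\ge2\eps$, and affine in between. By Lemma~\ref{lem:sampling}\,(i) and \eqref{eq:bound}, for fixed $\eps$,
\[
\lim_n\int\varphi_\eps H_{\bl}\,dQ_n=\lim_n\int\varphi_\eps F_{\bl}\,d\nu_n=\int\varphi_\eps F_{\bl}\,d\nu_s .
\]
Subtract this from \eqref{eq:exact} and let $\eps\downarrow0$. By monotone convergence,
\begin{equation}\label{eq:defect}
d(\bl):=\lambda(\bl)-\int F_{\bl}\,d\nu_s=\lim_{\eps\downarrow0}\lim_n\int(1-\varphi_\eps)H_{\bl}\,dQ_n\ \ge0 .
\end{equation}
In particular $F_{(0,0)}$ and $F_{(2)}$ are $\nu_s$-integrable, which gives the first two conditions in \eqref{eq:adm}. It remains to identify the lost mass $d(\bl)$.

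If $k\ge2$ and $\bl\ne(0,0)$, then Lemma~\ref{lem:sampling}\,(ii) and \eqref{eq:exact} bound the last integral in \eqref{eq:defect} by $4\eps\,(\lambda(0,0)+\lambda(2))$. Thus $d(\bl)=0$. For the shape $(0,0)$, we simply set $a_s=d(0,0)$.

For $k=1$, consider the measures on $[0,1]$
\[
\Gamma_{n,\eps}=\int(1-\varphi_\eps)\,\frac1n\sum_{i\in S}h_2(x_i)\,\delta_{x_i}\ dQ_n .
\]
By \eqref{eq:exact} their masses are at most $\lambda(2)$, and by \eqref{eq:h}, for $\ell\ge2$,
\[
\Big|\int(1-\varphi_\eps)H_{(\ell)}\,dQ_n-\int x^{\ell-2}\,\Gamma_{n,\eps}(dx)\Big|\le\frac{\ell^2}{n}\,\lambda(2).
\]
Let $\Gamma_\eps$ be a weak limit point of $\Gamma_{n,\eps}$ as $n\to\infty$, and $\Gamma$ a weak limit point of $\Gamma_\eps$ as $\eps\downarrow0$. Then \eqref{eq:defect} gives $d(\ell)=\int x^{\ell-2}\,\Gamma(dx)$ for all $\ell\ge2$. With $a_g=\Gamma(\{0\})$ and $\nu_g(dx)=x^{-2}\Gamma(dx)$ on $(0,1]$, the quadruplet is admissible and satisfies \eqref{eq:mom}.

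\medskip
\emph{Uniqueness.} For $\ell\in\{0,2,3,\dots\}$, put $f_\ell(p,\mu)=p\int x^\ell\mu(dx)$. These functions are in $C_0(E)$, since $0\le f_\ell\le p$, and $f_0=p$ has no zero. They separate points: they give $p$ and the moments of $x^2\mu(dx)$, hence the restriction of $\mu$ to $(0,1]$, hence $\mu$. So their products span a dense subspace of $C_0(E)$. For $j\ge1$ and $\ell_1,\dots,\ell_j\in\{0,2,3,\dots\}$, formula \eqref{eq:mom} reads
\[
\lambda(0,0,\ell_1,\dots,\ell_j)=\int_E f_{\ell_1}\cdots f_{\ell_j}\ p^2\,d\nu_s .
\]
Thus $\lambda$ determines the finite measure $p^2\nu_s$, and so $\nu_s$. Then \eqref{eq:mom} determines $a_s$ and all the moments of $\Gamma$, hence $a_g$ and $\nu_g$.
\end{proof}

By Lemma~\ref{lem:cumul} and Proposition~\ref{prop:main}, every SNEC satisfies \eqref{eq:rates} for a unique admissible quadruplet. By Lemmas~\ref{lem:proj} and~\ref{lem:stray}, the quadruplet determines the law of the SNEC. Only surjectivity is left, and it is proved in the next section.

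\begin{remark}
By uniqueness, all subsequential limits of $(\nu_n)$ coincide. So the whole sequence converges vaguely to $\nu_s$, which gives an explicit way to recover $\nu_s$ from the rates.
\end{remark}

\section{Poissonian construction}\label{sec:poisson}

Fix an admissible quadruplet and define $\nu$ by \eqref{eq:nu}. Let $A_n$ be the set of arrays that mark two of the first $n$ species, or two of the first $n$ genes of one of these species. Arrays outside $A_n$ act trivially on $\cN_n$. By \eqref{eq:adm},
\[
\nu(A_n)\le\binom n2\nu(X_1=X_2=1)+n\binom n2\nu(Y_{11}=Y_{12}=1)<\infty .
\]
Let $M$ be a Poisson point process on $(0,\infty)\times\bigcup_nA_n$ with intensity $dt\otimes\nu$. Almost surely its atoms have distinct times, and for each $n$ the times of the atoms $(t,Z)$ with $Z\in A_n$ form a locally finite set. Given $\rho\in\cN_\infty$, let $\cR^n$ start from $\rho_{|n}$, move to $C(\cR^n(t-),Z)$ at each such atom, and stay constant otherwise.

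\begin{proposition}
The processes $\cR^n$ are the restrictions of a SNEC $\cR$ whose rates are given by \eqref{eq:rates}.
\end{proposition}

\begin{proof}
Since blocks are numbered by their least elements, restriction does not change the numbers of the species and genes that survive it. Hence $C(\pi,Z)_{|n}=C(\pi_{|n},Z)$. The $\cR^n$ are therefore the restrictions of one process $\cR$ on $\cN_\infty$, which is c\`adl\`ag because they are. Each jump of $\cR$ is of the form $\pi\to C(\pi,Z)$, so it is a simple coalescence.

The process $\cR(t+\cdot)$ is built by the same rule from $\cR(t)$ and the atoms of $M$ after time $t$. So $\cR$ is a time-homogeneous Markov process. The chain $\cR^n$ has rates $q(\pi,\pi')=\nu(C(\pi,Z)=\pi')$, which are those of \eqref{eq:rates} by Remark~\ref{rem:nu}.

It remains to check Definition~\ref{def:snec}\,(ii). Let $m,n$ be finite, $\sigma:[m]\to[n]$ an injection, and $\pi\in\cN_n$. Distinct species of $\sigma(\pi)$ come from distinct species of $\pi$, and likewise for genes. Hence $\sigma(C(\pi,Z))=C(\sigma(\pi),Z')$, where $Z'$ is obtained from $Z$ by permuting the species, and the genes within each species, in a way that depends only on $\pi$ and $\sigma$. Such permutations preserve $\nu$. So whatever the state $\pi$ of $\cR^n$, the process $\sigma(\cR^n)$ jumps to $\pi'\ne\sigma(\pi)$ at rate $q(\sigma(\pi),\pi')$. It is thus a Markov chain with the rates of $\cR^m$. For an injection $\sigma:\N\to\N$, apply this to its restriction to each $[m]$, with $n=\max\sigma([m])$, to obtain (ii).
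\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Ber} J.~Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BDLS} A.~Blancas, J.-J.~Duchamps, A.~Lambert and A.~Siri-J\'egousse. Trees within trees: simple nested coalescents. \emph{Electron. J. Probab.} 23, 2018. Numbering as in arXiv:1803.02133.

\bibitem{DR} J.~H.~Degnan and N.~A.~Rosenberg. Gene tree discordance, phylogenetic inference and the multispecies coalescent. \emph{Trends Ecol. Evol.} 24(6):332--340, 2009.

\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.} 8(4):745--764, 1980.

\bibitem{Duc} J.-J.~Duchamps. Trees within trees II: nested fragmentations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56(2):1203--1229, 2020.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, 1971.

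\bibitem{GKNP} A.~Gonz\'alez Casanova, N.~Kurt, I.~Nu\~nez and J.-L.~P\'erez. Partially exchangeable Markov chains and characterisation of multitype Lambda-coalescents. arXiv:2511.05435, 2025.

\bibitem{JKR} S.~G.~G.~Johnston, A.~E.~Kyprianou and T.~Rogers. Multitype $\Lambda$-coalescents. \emph{Ann. Appl. Probab.} 33(6A):4210--4237, 2023.

\bibitem{Kin} J.~F.~C.~Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13(3):235--248, 1982.

\bibitem{Kir} W.~Kirsch. An elementary proof of de Finetti's theorem. arXiv:1809.00882, 2018.

\bibitem{Mad} W.~P.~Maddison. Gene trees in species trees. \emph{Syst. Biol.} 46(3):523--536, 1997.

\bibitem{MS} M.~M\"ohle and S.~Sagitov. A classification of coalescent processes for haploid exchangeable population models. \emph{Ann. Probab.} 29(4):1547--1562, 2001.

\bibitem{Pit} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27(4):1870--1902, 1999.

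\bibitem{Sag} S.~Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36(4):1116--1125, 1999.

\end{thebibliography}

\end{document}
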